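# Uniqueness for the nonlocal Moore–Gibson–Thompson equation without linearization or Runge approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Yu and Zimmermann proved that partial exterior measurements for the semilinear nonlocal Moore–Gibson–Thompson equation determine a time-dependent potential and the Taylor coefficients of a time-dependent nonlinearity. We give a short, self-contained proof under weaker hypotheses. It uses no linearization, Runge approximation, adjoint equation or integral identity. Instead we observe that, just after a suitable exterior datum is switched on, the solution is small and positive on most of the domain. The same observation proves the two other uniqueness theorems of Fu, Yu and Zimmermann. It also shows that, at almost every point of space-time, the nonlinearity is determined on a whole neighbourhood of zero.

## 1. Introduction

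### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, $\Omega_e=\mathbb R^n\setminus\overline\Omega$ and $Q=\Omega\times(0,T)$. Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Fix $s\in(0,\infty)\setminus\mathbb N$, $b>0$ and $\alpha,c\in\mathbb R$, and put $A=(-\Delta)^s$. Functions are real valued, and primes denote time derivatives. Consider

$$
\begin{cases}
u'''+\alpha u''+A(bu'+cu)+N(u)=0&\text{in }Q,\\
u=\varphi&\text{in }\Omega_e\times(0,T),\\
u=u'=u''=0&\text{in }\Omega\text{ at }t=0.
\end{cases}\tag{1}
$$

For small $\varphi\in C_c^\infty(\Omega_e\times(0,T))$, the Dirichlet-to-Neumann map is

$$\Lambda\varphi=A(bu'+cu)\big|_{\Omega_e\times(0,T)}.$$

Let $\Lambda_1,\Lambda_2$ correspond to $N_1,N_2$. We say that *the measurements agree* if, for every $\varphi\in C_c^\infty(W_1\times(0,T))$,

$$\Lambda_1(\varepsilon\varphi)=\Lambda_2(\varepsilon\varphi)\quad\text{in }W_2\times(0,T)\qquad\text{for all sufficiently small }\varepsilon>0.$$

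This holds if the two maps coincide in $W_2\times(0,T)$ for all sufficiently small data supported in $W_1\times(0,T)$, whichever norm is used to measure smallness.

As in [1], fix $p\in[2,\infty]$ and $r\in(0,\infty)$ with

$$p\ge \frac ns\ \text{ and }\ r\le\frac{2s}{n-2s}\quad\text{if }2s<n,\qquad\qquad p>2\quad\text{if }2s=n.\tag{2}$$

In the main case $N(u)=qu+g(x,t,u)$, and we assume the following.

**(H)** The potential $q$ lies in $L^\infty(0,T;L^p(\Omega))$. The function $g(x,t,\tau)$ is measurable in $(x,t)$. For a.e. $(x,t)$ it is $C^1$ in $\tau$ and satisfies
$$g(x,t,0)=\partial_\tau g(x,t,0)=0,\qquad|\partial_\tau g(x,t,\tau)|\le C(1+|\tau|^r).$$

### 1.2 Results

**Theorem 1.** *Let $(q_1,g_1)$ and $(q_2,g_2)$ satisfy* (H)*, and suppose that the measurements agree. Then, for a.e. $(x,t)\in Q$,*
$$q_1(x,t)=q_2(x,t)\qquad\text{and}\qquad\partial_\tau^\ell g_1(x,t,0)=\partial_\tau^\ell g_2(x,t,0)$$
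*for every $\ell\ge1$ for which both derivatives exist.*

This contains the main theorem of Fu, Yu and Zimmermann [1, Theorem 1.3], which gives the conclusion for $\ell\le m$. Their hypotheses imply (H); the normalization $g(x,t,0)=0$ is part of their definition of $\Lambda$ [1, Definition 4.1]. They assume in addition that:

- $q_2(x,T-t)=q_2(x,t)$;
- $|\partial_\tau g_j|\le C(|\tau|^{r_0}+|\tau|^r)$ for some $0<r_0\le r$;
- $g_j$ is $C^m$ in $\tau$, with growth bounds on the derivatives of orders $2,\dots,m$;
- $m\le n/(n-2s)$ when $2s<n$.

The same argument gives their other two theorems [1, Theorems 1.4 and 1.6]. In part (a) we do not need their restriction $r_L\le1$.

**Theorem 2.** *Suppose that the measurements agree.*

(a) *Let $q_j\in L^\infty(0,T;L^p(\Omega))$ and $g_j=\sum_{k=1}^La_{jk}(x,t)|\tau|^{r_k}\tau$, where $a_{jk}\in L^\infty(Q)$ and $0<r_1<\dots<r_L\le r$. Then $q_1=q_2$ and $a_{1k}=a_{2k}$ a.e., for every $k$.*

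(b) *Let $2s>n$. If $N_j(u)=-(\beta_ju^2)''$ with $\beta_j\in W^{2,\infty}(0,T;L^\infty(\Omega))$, then $\beta_1=\beta_2$ a.e. If $N_j(u)=-(\kappa_j(u')^2)'$ with $\kappa_j\in W^{1,\infty}(0,T;L^\infty(\Omega))$, then $\kappa_1=\kappa_2$ a.e.*

A few more lines give two further results.

**Theorem 3.**

(a) *Under the hypotheses of Theorem 1, for a.e. $(x,t)\in Q$ there is $\rho(x,t)>0$ such that $g_1(x,t,\tau)=g_2(x,t,\tau)$ whenever $|\tau|\le\rho(x,t)$.*

(b) *If the unknown coefficients do not depend on $t$, the conclusions of Theorems 1 and 2 follow from one measurement. It suffices that $\Lambda_1\varphi=\Lambda_2\varphi$ in $W_2\times(0,T)$ for one small datum $\varphi$ of the form* (9) *below.*

Part (a) answers the question in [1, Section 8] of whether $\Lambda$ determines more about $g$ than its derivatives at zero. For comparison with part (b), [1, Section 8.1] treats continuous time-independent coefficients using a one-parameter family $\varepsilon\varphi$, with $\varphi\neq0$ arbitrary.

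### 1.3 Previous proofs

The proof of [1, Theorem 1.3] is the only one I know. It has five parts:

1. a Galerkin construction of solutions, followed by a fixed point argument;
2. a parabolic regularization, used to justify integration by parts against the adjoint equation;
3. Runge approximation, obtained by duality and unique continuation as in Ghosh, Salo and Uhlmann [2];
4. an integral identity that recovers $q$;
5. $m$-fold differentiation of the solution with respect to the data, using Faà di Bruno's formula and an induction on the order.

Kow, Ma and Sahoo [3] had earlier applied higher order linearization to fractional diffusion and wave equations.

Shorter routes are known for related problems. Zimmermann [4, 5] recovers time-dependent potentials in viscous wave equations by first showing that equal measurements give equal solutions, and then applying Runge approximation. As noted in [1, Remark 1.5], this removes the symmetry assumption on $q_2$. Polyhomogeneous nonlinearities are recovered by first order asymptotics and Runge approximation in Lin, Tyni and Zimmermann [6] and in [1, Section 6]. All of these arguments still need the adjoint equation and a density theorem.

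For elliptic equations with $0<s<1$ and a nonnegative potential, Lai and Lin [7] combine higher order linearization with positivity of solutions. Their positivity comes from the maximum principle, which is not available for (1).

### 1.4 What is new

Put
$$h(x,t,\tau)=\big(q_1(x,t)-q_2(x,t)\big)\tau+g_1(x,t,\tau)-g_2(x,t,\tau).$$
Our proof has three steps.

1. Unique continuation gives $h(x,t,u(x,t))=0$ for every measured solution $u$.
2. If a suitable datum is switched on at time $t_0$, then $u(x,t)$ is small and positive for most $x$ when $t$ is slightly larger than $t_0$.
3. Hence, for a.e. $(x,t)$, the function $h(x,t,\cdot)$ of one real variable has zeros accumulating at $0$. All its Taylor coefficients therefore vanish.

Step 1 is known [8, 4, 1]. Steps 2 and 3 are the new part, and they replace parts 2–5 of the original proof. They work directly with the nonlinear solution and treat $q$ and all derivatives of $g$ at once. We also replace the Galerkin construction by Duhamel's formula.

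No result of [1] is used. Apart from textbook analysis, we need only the classical kernel formula [9, Ch. II, §3.3]. If $w\in L^2(\mathbb R^n)$ has compact support, then outside that support

$$Aw(x)=c_{n,s}\int\frac{w(y)}{|x-y|^{n+2s}}\,dy,\qquad c_{n,s}=\frac{4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(-s)}\ne0.\tag{3}$$

Sections 2 and 3 prove the standard background. The new argument is in Sections 4 and 5.

## 2. The forward problem

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and with functions extended by zero. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$, and let $V^*$ be its dual.

The embedding $V\subset H$ is dense and compact, and $\langle Aw,w\rangle>0$ for $0\ne w\in V$. So $H$ has an orthonormal basis $(e_k)\subset V$ with $bAe_k=\omega_k^2e_k$ in $V^*$ and $0<\omega_k\to\infty$. The diagonal operator $Be_k=\omega_ke_k$ has domain $V$, and we use the equivalent norm $\|w\|_V=\|Bw\|$. Set

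$$X=\{v\in W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H):\ v(0)=v'(0)=0\},$$
$$E_v(t)=\|v(t)\|_V+\|v'(t)\|_V+\|v''(t)\|.$$

Then $X$ is a Banach space with norm $\operatorname{ess\,sup}E_v$.

Put $F=-A(b\varphi'+c\varphi)|_Q$. A *solution* of (1) is a function $u=\varphi+v$ with $v\in X$ and

$$v''(t)+\int_0^t\big(\alpha v''+A(bv'+cv)+N(v)\big)\,d\sigma=\int_0^tF\,d\sigma\quad\text{in }V^*\text{ for a.e. }t.\tag{4}$$

One integration by parts in $t$ shows that this is equivalent to the weak formulation in [1]. Since $u=v$ in $Q$, we also call $v$ the solution.

**Duhamel's formula.** We use the usual substitution for this equation (see [10]):
$$z=v'+\mu v,\qquad\mu=c/b.$$
Equation (4) becomes $z'(t)+\int_0^tbAz\,d\sigma=\int_0^tG\,d\sigma$, where

$$G=F+R(v),\qquad R(v)=(\mu-\alpha)v''-N(v).$$

In the basis $(e_k)$ this reads $z_k''+\omega_k^2z_k=G_k$ with $z_k(0)=z_k'(0)=0$. Equivalently,

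$$Bz(t)=\int_0^t\sin\big((t-\sigma)B\big)G(\sigma)\,d\sigma,\qquad z'(t)=\int_0^t\cos\big((t-\sigma)B\big)G(\sigma)\,d\sigma.\tag{5}$$

For any $G\in L^\infty(0,T;H)$, formula (5) defines $z\in C([0,T];V)\cap C^1([0,T];H)$. Write $SG$ for the corresponding function $v(t)=\int_0^te^{-\mu(t-\sigma)}z(\sigma)\,d\sigma$. Since $v'=z-\mu v$ and $v''=z'-\mu v'$, we have $SG\in X$ and

$$E_{SG}(t)\le C_0\int_0^t\|G\|\,d\sigma.\tag{6}$$

Thus $v\in X$ is a solution if and only if $v=S(F+R(v))$.

**The lower order terms.** For every $N$ in Theorems 1 and 2 we have $R(0)=0$. Moreover, for each $M$ there is $K=K(M)$ such that

$$\|R(v)(t)-R(\tilde v)(t)\|\le K\,E_{v-\tilde v}(t)\quad\text{for a.e. }t,\qquad\text{whenever }E_v,E_{\tilde v}\le M.\tag{7}$$

Indeed, under (H),
$$|N(v)-N(\tilde v)|\le\big(|q|+C(1+|v|^r+|\tilde v|^r)\big)|v-\tilde v|.$$
By (2) and the Sobolev embedding theorem, $V$ embeds in $L^{2p/(p-2)}(\Omega)$ and in $L^{2r+2}(\Omega)$. Hölder's inequality then gives (7). The nonlinearities in Theorem 2(a) satisfy (H).

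In Theorem 2(b), expand $N(v)$ by the product rule. Each term is a bounded coefficient times two factors from $v,v',v''$, at most one of which is $v''$. So (7) follows from the embedding $V\subset L^\infty(\Omega)$.

**Stability and uniqueness.** Let $v,\tilde v$ be solutions with sources $F,\tilde F$, and let $E_v,E_{\tilde v}\le M$. By (6), (7) and Gronwall's inequality,

$$E_{v-\tilde v}(t)\le C_0e^{C_0KT}\int_0^t\|F-\tilde F\|\,d\sigma.\tag{8}$$

**Existence for small data.** Let $K=K(1)$ and $d=C_0\int_0^T\|F\|\,d\sigma$, and suppose that $d\,e^{C_0KT}\le1$. Put $y_0=0$ and $y_{k+1}=S(F+R(y_k))$. By (6), (7) and induction,

$$E_{y_{k+1}-y_k}(t)\le d\,\frac{(C_0Kt)^k}{k!},\qquad E_{y_{k+1}}\le1.$$

So $y_k$ converges in $X$ to a solution $v$ with $E_v\le1$. In particular, $\Lambda$ is well defined on small data.

## 3. Equal measurements give equal solutions

We need only the following special case of unique continuation for $A$. The proof uses the idea of M. Riesz [11] of combining inversion with moments.

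**Lemma 4.** *If $w\in H$ and $Aw=0$ in $W_2$, then $w=0$.*

*Proof.* Put $\nu=n+2s$. For $x\in W_2$, a multi-index $\gamma$ and an integer $k\ge0$, let

$$I_{\gamma,k}(x)=\int_\Omega w(y)\,(y-x)^\gamma\,|y-x|^{-\nu-2k}\,dy.$$

By (3), $I_{0,0}=0$. Writing $\mathbf 1_j$ for the $j$-th unit multi-index, differentiation under the integral gives

$$\Delta I_{0,k}=(\nu+2k)(2s+2k+2)\,I_{0,k+1},$$
$$\partial_jI_{\gamma,k}=(\nu+2k)\,I_{\gamma+\mathbf 1_j,k+1}-\gamma_j\,I_{\gamma-\mathbf 1_j,k}.$$

The first identity gives $I_{0,k}=0$ for all $k$. The second gives $I_{\gamma,k}=0$ for all $k\ge|\gamma|$, by induction on $|\gamma|$.

Fix $x\in W_2$ and take $k=|\gamma|$. We find that $w(y)|y-x|^{-\nu}$ is orthogonal to every polynomial in $(y-x)/|y-x|^2$. These polynomials are dense in $C(\overline\Omega)$ by the Stone–Weierstrass theorem. Hence $w=0$. ∎

**Lemma 5.** *If $\Lambda_1\varphi=\Lambda_2\varphi$ in $W_2\times(0,T)$, then the two solutions are the same function $v$, and $N_1(v)=N_2(v)$ a.e. in $Q$.*

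*Proof.* Let $v_1,v_2$ be the solutions, and put $w=(v_1-v_2)'+\mu(v_1-v_2)\in C([0,T];V)$. Then $bAw=\Lambda_1\varphi-\Lambda_2\varphi=0$ in $W_2\times(0,T)$. Lemma 4 gives $w(t)=0$ for all $t$. As $v_1(0)=v_2(0)$, it follows that $v_1=v_2$. Now subtract the two equations (4) and differentiate in $t$. ∎

## 4. Switching on the exterior datum

Fix a nonzero $\psi\in C_c^\infty(W_1)$ with $c_{n,s}\psi\le0$. By (3), the function $f=-A\psi$ is continuous and strictly positive on $\overline\Omega$. We regard $f$ as an element of $H$.

A *probe at* $t_0\in(0,T)$ is an exterior datum

$$\varphi(x,t)=\psi(x)\,e^{-\mu t}\chi(t),\tag{9}$$

where $\chi\in C_c^\infty(0,T)$ vanishes on $(0,t_0]$ and $\chi'>0$ on some interval $(t_0,t_1)$. Probes exist at every $t_0$. A positive multiple of a probe is a probe, so they can be taken as small as we like. The source produced by a probe is

$$F(x,t)=\theta(t)f(x),\qquad\theta(t)=b\,e^{-\mu t}\chi'(t).$$

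**Lemma 6.** *Let $v$ be the solution for a probe at $t_0$. Then, for every $\rho>0$,*

$$\big|\{x\in\Omega:\ v(x,t)\notin(0,\rho)\}\big|\longrightarrow0\qquad\text{as }t\downarrow t_0.$$

*The same holds with $v'$ in place of $v$.*

*Proof.* Let $\Theta_1,\Theta_2,\Theta_3$ be the successive primitives of $\theta$ that vanish at $0$. They vanish on $[0,t_0]$, and they are positive and increasing on $(t_0,t_1)$.

By (8) with $\tilde v=0$, we have $E_v(t)\le C\Theta_1(t)$ for $t<t_1$. In particular $v=0$ on $[0,t_0]$. Together with (7), this bound gives

$$\|R(v)(\sigma)\|+\|v''(\sigma)\|\le C\Theta_1(t)\qquad\text{for }t<t_1\text{ and a.e. }\sigma\le t.$$

Since $v''=z'-\mu v'$, formula (5) yields, for $t_0<t<t_1$,

$$
\begin{aligned}
v''(t)-\Theta_1(t)f={}&\int_{t_0}^t\theta(\sigma)\Big[\cos\big((t-\sigma)B\big)f-f\Big]\,d\sigma\\
&+\int_{t_0}^t\Big[\cos\big((t-\sigma)B\big)R(v)(\sigma)-\mu v''(\sigma)\Big]\,d\sigma.
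\end{aligned}
$$

As $t\downarrow t_0$, the first integral is $o(\Theta_1(t))$ in $H$. This is because $\theta>0$ on $(t_0,t_1)$ and $\cos(\lambda B)f\to f$ in $H$ as $\lambda\to0$. The second integral has norm at most $C(t-t_0)\Theta_1(t)$.

So, for every $\eta>0$, we have $\|v''-\Theta_1f\|\le\eta\,\Theta_1$ on some interval $(t_0,t_0+\delta)$. Integrating from $t_0$ gives $\|v'-\Theta_2f\|\le\eta\,\Theta_2$ and $\|v-\Theta_3f\|\le\eta\,\Theta_3$ on that interval. Therefore

$$\frac{v(t)}{\Theta_3(t)}\to f\quad\text{and}\quad\frac{v'(t)}{\Theta_2(t)}\to f\qquad\text{in }L^2(\Omega)\text{ as }t\downarrow t_0.$$

By Chebyshev's inequality, $|v(x,t)/\Theta_3(t)-f(x)|<\min_{\overline\Omega}f$ for all $x$ outside a set whose measure tends to $0$. For these $x$,

$$0<v(x,t)<2\,\Theta_3(t)\max_{\overline\Omega}f,$$

and the right side is less than $\rho$ when $t$ is close to $t_0$. The proof for $v'$ is the same, with $\Theta_2$ in place of $\Theta_3$. ∎

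**Corollary 7.** *Let $D\subset Q$ be measurable and let $\rho>0$. Suppose that at every $t_0\in(0,T)$ there is a probe whose solution satisfies $v\notin(0,\rho)$ a.e. on $D$. Then $|D|=0$. The same holds with $v'$ in place of $v$.*

*Proof.* Let $D(t)=\{x:(x,t)\in D\}$. Given $t_0$ and its probe, Fubini's theorem gives

$$|D(t)|\le\big|\{x\in\Omega:\ v(x,t)\notin(0,\rho)\}\big|\qquad\text{for a.e. }t.\tag{10}$$

By Lemma 6, the Lipschitz function $t\mapsto\int_0^t|D(\sigma)|\,d\sigma$ has right derivative zero at every $t_0\in(0,T)$. It is therefore identically zero. ∎

## 5. Proof of Theorem 1

Let $h=(q_1-q_2)\tau+g_1-g_2$, as in Section 1.4. After discarding a null set, we may assume that $h(x,t,\cdot)$ is $C^1$ and vanishes at $0$ for every $(x,t)$. For $\rho>0$ let

$$D_\rho=\{(x,t)\in Q:\ h(x,t,\tau)\ne0\text{ for all }\tau\in(0,\rho]\}.$$

This set is measurable, because by continuity in $\tau$

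$$D_\rho=\bigcap_{k\ge2}\Big\{(x,t):\ \inf_{\tau\in\mathbb Q\cap[\rho/k,\rho]}|h(x,t,\tau)|>0\Big\}.$$

At any $t_0$, take a probe so small that the two measurements coincide. By Lemma 5, its solution satisfies $h(x,t,v(x,t))=0$ a.e. in $Q$. Hence $v\notin(0,\rho)$ a.e. on $D_\rho$, and Corollary 7 gives $|D_\rho|=0$. Taking $\rho=1,\frac12,\frac13,\dots$, we conclude:

$$\text{for a.e. }(x,t),\text{ the function }h(x,t,\cdot)\text{ has positive zeros tending to }0.\tag{11}$$

Fix such a point $(x,t)$. Suppose that some derivative $\partial_\tau^\ell h(x,t,0)$ exists and is nonzero, and take the least such $\ell$. Taylor's formula gives

$$h(x,t,\tau)=\Big(\frac{\partial_\tau^\ell h(x,t,0)}{\ell!}+o(1)\Big)\tau^\ell\qquad\text{as }\tau\to0,$$

which contradicts (11). So every derivative of $h(x,t,\cdot)$ that exists at $0$ vanishes there.

Since $\partial_\tau g_1(x,t,0)=\partial_\tau g_2(x,t,0)=0$, the case $\ell=1$ gives $q_1(x,t)=q_2(x,t)$. The cases $\ell\ge2$ give $\partial_\tau^\ell g_1(x,t,0)=\partial_\tau^\ell g_2(x,t,0)$. ∎

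## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2(a).** Hypothesis (H) holds, so (11) applies. For $\tau>0$,

$$h=(q_1-q_2)\tau+\sum_{k=1}^L(a_{1k}-a_{2k})\,\tau^{1+r_k}.$$

At a point where some coefficient is nonzero, the lowest nonzero term dominates as $\tau\downarrow0$, so $h$ has no small positive zeros. By (11), such points form a null set. ∎

**Proof of Theorem 2(b).** For a small probe, Lemma 5 gives

$$\big((\beta_1-\beta_2)v^2\big)''=0,\qquad\text{respectively}\qquad\big((\kappa_1-\kappa_2)(v')^2\big)'=0.$$

Since $v$ vanishes near $t=0$, integration shows that $v=0$ a.e. on $\{\beta_1\ne\beta_2\}$, respectively that $v'=0$ a.e. on $\{\kappa_1\ne\kappa_2\}$. By Corollary 7, these sets are null. ∎

**Proof of Theorem 3(a).** Let $D$ be the set of points $(x,t)$ at which $h(x,t,\cdot)$ does not vanish identically on any interval $[0,1/k]$, $k\in\mathbb N$. It is measurable, since it suffices to test rational $\tau$.

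Fix $t_0$. Choose a probe $\varphi$ at $t_0$ so small that, for all $\varepsilon\in[0,1]$, the measurements for $\varepsilon\varphi$ coincide and the common solution $v^\varepsilon$ satisfies $E_{v^\varepsilon}\le1$. By (8), the curve $\varepsilon\mapsto v^\varepsilon$ is Lipschitz in the Hilbert space $L^2(Q)$, and $v^0=0$. Hence $v^\varepsilon=\int_0^\varepsilon w(\lambda)\,d\lambda$ for some $w\in L^2((0,1)\times Q)$.

By Fubini's theorem and Lemma 5, for a.e. $(x,t)$ the function

$$U(\varepsilon)=\int_0^\varepsilon w(\lambda,x,t)\,d\lambda$$

is continuous, and it satisfies $U(\varepsilon)=v^\varepsilon(x,t)$ and $h(x,t,U(\varepsilon))=0$ for all rational $\varepsilon\in[0,1]$. By continuity, $h(x,t,U(\varepsilon))=0$ for all $\varepsilon\in[0,1]$. By the intermediate value theorem, $h(x,t,\cdot)$ vanishes on the whole interval between $0$ and $v^1(x,t)$. So $v^1\le0$ a.e. on $D$, and Corollary 7 gives $|D|=0$.

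Since $q_1=q_2$ by Theorem 1, this proves the claim for $\tau\ge0$. For $\tau\le0$, apply the same argument to the nonlinearities $-g_j(x,t,-\tau)$. They satisfy (H), and their Dirichlet-to-Neumann maps are $\varphi\mapsto-\Lambda_j(-\varphi)$. ∎

**Proof of Theorem 3(b).** If the coefficients do not depend on $t$, then each of the sets $D_\rho$, $\{\beta_1\ne\beta_2\}$ and $\{\kappa_1\ne\kappa_2\}$ has the form $\Omega_0\times(0,T)$. For the one given probe, Lemma 5 still yields (10), with $v'$ in place of $v$ in the last case. The left side of (10) is now the constant $|\Omega_0|$, and the right side tends to $0$ as $t\downarrow t_0$. So these sets are null, and the rest of the proofs of Theorems 1 and 2 is unchanged. ∎

**Remark.** The radius in Theorem 3(a) cannot in general be independent of $(x,t)$. If $2s>n$, the solutions constructed in Section 2 satisfy $|v(x,t)|\le C\|v(t)\|_V\le Ct$. The values of $g(x,t,\tau)$ for $|\tau|>Ct$ therefore do not affect the measurements for small data.
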